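\documentclass{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\ord}{\operatorname{ord}}
\begin{document}
\title{On the number of Pellian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $d \ge 3$. We show that the number of monic integer polynomials $D$ of
degree $2d$ and height at most $H$ for which $X^2-DY^2=1$ has a non-trivial
solution in polynomials is $2v_dH^{d/2+1}+O(H^{(d+1)/2+\epsilon})$, where
$v_d>0$ is an explicit volume. Almost all such $D$ differ from a square by
a constant. We determine the exact exponent for the number of exceptions,
and for the number of $D$ admitting a solution in $\Z[x]$.
\end{abstract}
\maketitle

\section{Introduction}
Pell's equation is solvable for every positive integer which is not a square,
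but its polynomial analogue has more conditions than unknowns and should be
solvable only rarely. Let $d \ge 2$, and call a polynomial $D$ of degree $2d$
\textit{Pellian} if
\begin{equation}
\label{pell}
  X^2-DY^2=1
\end{equation}
has a solution $X,Y \in \C[x]$ with $Y \ne 0$. Writing $\|D\|$ for the largest
modulus of a coefficient of $D$, put
\[
  N_d(H)=\#\{D \in \Z[x] : D \mbox{ monic and Pellian},\
  \deg D=2d,\ \|D\| \le H\}.
\]
These polynomials go back to Abel \cite{A}. They are the $D$ for which
$\sqrt{D}$ has a periodic continued fraction, and they give rise to integrals
$\int q(x)\,dx/\sqrt{D}$ which can be expressed by a logarithm.
A squarefree $D$ is Pellian precisely when the difference of the two points
at infinity on $y^2=D(x)$ has finite order in the Jacobian. Thus $N_d(H)$
counts the torsion specializations of a section in a family of abelian
varieties of dimension $d-1$.

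N\'eron's specialization theorem and the large sieve (see \cite{S}) give
$N_d(H) \ll H^{2d-1/2}\log H$, and a theorem of Masser \cite{Mas} gives
\[
  N_d(H) \ll H^{2d-1}(\log H)^{O(1)}.
\]
The monic Pellian polynomials are dense in $\C^{2d}$, but they lie on
countably many varieties of dimension at most $d+1$ (see Barroero, Capuano
and Zannier \cite{BCZ}). On bounding the order of torsion by reduction modulo
a small prime, one is led to $N_d(H) \ll H^{d+1+\epsilon}$. We know of no
sharper estimate for general $d$. There are finiteness theorems in
one-parameter families, due to Masser and Zannier \cite{MZ}, and Harron and
Snowden \cite{HS} have counted elliptic curves with each of the finitely many
possible torsion groups. For $d \ge 3$ there is no such list of possible
orders to work through. Our first result gives the asymptotic behaviour of
$N_d(H)$ in every degree.

\begin{theorem}
\label{asymptotic}
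Let $\epsilon>0$ and $d \ge 3$. Then
\[
  N_d(H)=2v_dH^{d/2+1}+O_{d,\epsilon}(H^{(d+1)/2+\epsilon}),
\]
where $v_d$ is the volume, finite and positive, of the set of real polynomials
$f$ of degree at most $d-1$ with $\|f \cdot (f-f(0))\| \le 1$. Moreover,
\[
  N_2(H)=4H^2\log H+O(H^2).
\]
\end{theorem}

The main term has a simple source. Call $D$ a \textit{near-square} if
$D=A^2+\gamma$ with $A \in \C[x]$ and $\gamma \in \C$. If $\gamma \ne 0$, then
$X=2A^2/\gamma+1$, $Y=2A/\gamma$ solves (\ref{pell}). The difficulty is to show
that the infinitely many other families together contribute less, and here we
find the exact exponent. Let $E_d^*(H)$ be the number of Pellian $D \in \Z[x]$
of degree $2d$ with $\|D\| \le H$ which are not near-squares, and let $E_d(H)$
be the number of monic ones among them.

\begin{theorem}
\label{exceptions}
Let $\epsilon>0$ and $d \ge 2$. Then for large $H$ we have
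\begin{gather*}
  H^{(d+1)/2} \ll_d E_d(H) \ll_{d,\epsilon} H^{(d+1)/2+\epsilon},\\
  H^{d/2+1} \ll_d E_d^*(H) \ll_{d,\epsilon} H^{d/2+1+\epsilon}.
\end{gather*}
\end{theorem}

There are $\gg H^{(d+3)/2}$ Pellian near-squares in $\Z[x]$ of degree $2d$ and
height at most $H$, so these dominate in the non-monic case as well.
The expansion $\sqrt{A^2+\gamma}=[A;\overline{2A/\gamma,2A}]$ has period two
unless $\gamma=1$, and only $O(H^{d/2})$ monic $D$ have $\gamma=1$.
Hence the two theorems have the following consequence.

\begin{corollary}
For all but a proportion $O_{d,\epsilon}(H^{-1/2+\epsilon})$ of the polynomials
counted by $N_d(H)$, the continued fraction of $\sqrt{D}$ has period two.
\end{corollary}

One can also ask for solutions of (\ref{pell}) with integer coefficients.
Nathanson \cite{N} showed that for $D=x^2+\gamma$ they exist only if
$\gamma=\pm 1,\pm 2$, and further classes were treated by Webb and Yokota
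\cite{WY}. Let $N_d^{\Z}(H)$ be the number of $D$ counted by $N_d(H)$ for which
(\ref{pell}) has a solution $X,Y \in \Z[x]$ with $Y \ne 0$.

\begin{theorem}
\label{integral}
Let $\epsilon>0$ and $d \ge 2$. Then for large $H$ we have
\[
  H^{d/2} \ll_d N_d^{\Z}(H) \ll_{d,\epsilon} H^{d/2+\epsilon}.
\]
\end{theorem}

We get below the exponent $d+1$ by fixing the numerator $q$ of Abel's integral
instead of coefficients of $D$. This polynomial is essentially integral, and
its height is only about $H^{1/2}$. Once $q$ and the degree of the solution are
fixed, $D$ lies on a set of dimension at most two. We find the lines on this
set and show that, apart from the plane of near-squares, it contains no surface
which can carry more than $H^{1+\epsilon}$ integer points. The counting rests on
the determinant method of Bombieri and Pila \cite{BP}, in the forms given in
\cite{CCDN} and \cite{V}. Uniform bounds of this kind were applied to auxiliary
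curves by Dietmann \cite{D} in order to count polynomials with given Galois
group. The uniform Bombieri--Lang theorem, which Ben-Porath \cite{BeP} has
recently used for that problem, is not needed here.
Our method does not remove the $\epsilon$ from the exponents, and it gives no
bound for the period which is independent of $H$.

\section{Preparations}
Throughout, $H$ is large, and implied constants depend at most on $d$ and
$\epsilon$. We write $M(F)$ for the Mahler measure of a polynomial $F$, and
$|F|_p$ for the largest $p$-adic absolute value of a coefficient. Both are
multiplicative, and $M(F) \asymp \|F\|$ for $F$ of bounded degree. Monic
polynomials of degree $m$ are identified with points of $\A^m$.

\begin{lemma}
\label{degree}
Let $D \in \Q[x]$ be monic and Pellian of degree $2d$, and let $a$ be a
non-zero integer with $aD \in \Z[x]$ and $\|aD\| \le H$. Then there are monic
$P,Q \in \Q[x]$ and a non-zero $c \in \Q$ such that $P^2-DQ^2=c$ and
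$\deg P \ll (\log H)^{d-1}$.
\end{lemma}
\begin{proof}
A Pellian polynomial is not a square, so $D=F^2D_0$ with $F,D_0 \in \Q[x]$ monic
and $D_0$ squarefree of positive even degree. The smooth projective model of
$y^2=D_0$ has genus $g \le d-1$ and two rational points at infinity. By
(\ref{pell}), their difference has finite order $n_0$ in the Jacobian $J$.
The polynomial $aD_0$ is integral of height $O(H)$, so there is a prime
$p \ll \log H$ dividing neither $2a$ nor the discriminant of $aD_0$. The torsion
subgroup of $J(\Q)$ injects into $J(\mathbf{F}_p)$ (see the appendix of
\cite{Kat}), whence $n_0 \le (1+\sqrt{p})^{2g} \ll (\log H)^{d-1}$.

The units of the ring $\C[x,y]$ are the constant multiples of the powers of
some $u \in \Q[x,y]$ having a pole of order $n_0$. Write $u^k=P_k+Q_ky$, let
$\bar u$ be the conjugate of $u$, and put $w=u/\bar u$. As $D$ is Pellian,
$F \mid Q_k$ for some $k \ge 1$. Since $2Q_ky=\bar u^k(w^k-1)$, this means that
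\[
  \ord_\xi(w^k-1) \ge \ord_\xi(Fy)
\]
at every point $\xi$ above a root of $F$. So each $w(\xi)$ is a root of unity,
and its degree is at most $2d$. For all $k \ge 1$ with $w(\xi)^k=1$ the left
hand side equals $\ord_\xi(w-w(\xi))$. We can therefore take $k \ll 1$, and we
obtain $P$ and $Q$ by making $P_k$ and $Q_k/F$ monic.
\end{proof}

\begin{lemma}
\label{small}
Let $D,P,Q,c$ be as in Lemma \ref{degree}, and let $n=\deg P$. Then $P'=nqQ$
for a monic $q \in \Q[x]$ of degree $d-1$. We have
\[
  M(q)^2 \le M(D), \qquad |nq|_p^2 \le |D|_p \quad \mbox{for all primes $p$}.
\]
\end{lemma}
\begin{proof}
We have $2PP'=Q(D'Q+2DQ')$, and $P$ is coprime to $Q$. Hence $Q \mid P'$, which
defines $q$. It follows that
\[
  D\,P'^2=n^2q^2(P-\sqrt{c})(P+\sqrt{c}).
\]
Now use Mahler's inequality $M(P') \le nM(P \pm \sqrt{c})$ (see \cite{Mah}) and
the obvious inequality $|P'|_p \le |P \pm \sqrt{c}|_p$.
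\end{proof}

For $n \ge d$, let $W_n$ be the set of pairs $(D,q)$ of monic complex
polynomials of degrees $2d$ and $d-1$ for which
\begin{equation}
\label{system}
  P^2-DQ^2=c, \qquad P'=nqQ
\end{equation}
holds with monic $P,Q$ of degrees $n$ and $n-d$ and some $c \in \C$, where
now $c=0$ is allowed. From (\ref{system}) we get
\begin{equation}
\label{derived}
  2nqP=D'Q+2DQ',
\end{equation}
and hence Abel's identity
\begin{equation}
\label{abel}
  (P+Q\sqrt{D})'=\frac{nq}{\sqrt{D}}\,(P+Q\sqrt{D}).
\end{equation}
Let $\rho$ be the resultant of $q$ and $D$, let $A_q=d\int_0^x q$, and put
\[
  S_{n,q}=\{D : (D,q) \in W_n\}, \qquad
  \Pi_q=S_{d,q}=\{(A_q+b)^2+\gamma : b,\gamma \in \C\}.
\]
Note that $\Pi_q$ is a plane, with directions $1$ and $A_q$.

\begin{lemma}
\label{variety}
The set $W_n$ has the following properties.
\begin{itemize}
\item[(i)] The number $c$ and the coefficients of $P$ and $Q$ are polynomial
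functions on $W_n$. The set $W_n$ is closed, is defined by equations of degree
at most $2n$, and is stable under
$(D,q) \mapsto (\lambda^{-2d}D(\lambda x),\lambda^{1-d}q(\lambda x))$
for $\lambda \ne 0$.
\item[(ii)] We have $c=0$ if and only if $D=A^2$ for a monic $A$. In this case
$P=AQ$, and every root of $A$ is a simple pole of $q/A$ with residue in
$\frac{1}{n}\Z$. If moreover $q=x^{d-1}$ and $A(0)=0$, then $A=x^d$.
\item[(iii)] If $c\rho \ne 0$, then $D$ is squarefree.
\item[(iv)] For every $q$ the map $(c,\rho):S_{n,q} \to \A^2$ is finite.
\end{itemize}
\end{lemma}
\begin{proof}
Give weight $j$ to the $j$-th coefficient after the leading one in any monic
polynomial. Expanding at infinity, we find from (\ref{system}) that
\begin{equation}
\label{powersums}
  \frac{P'}{P}=\frac{nq}{\sqrt{D}}\sqrt{1-\frac{c}{P^2}}
  =\frac{nq}{\sqrt{D}}+O(x^{-2n-1}).
\end{equation}
So for $j \le n$ the $j$-th power sum of the roots of $P$ is the coefficient of
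$x^{-j-1}$ in $nq/\sqrt{D}$. By Newton's identities, the coefficients of $P$
are isobaric polynomials in those of $D$ and $q$. The same then holds for $Q$,
the quotient on dividing $P'$ by $nq$, and for $c$. The set $W_n$ is defined by
the vanishing of the remainder in this division and of the non-constant
coefficients of $P^2-DQ^2$. These equations are isobaric of weight at most
$2n$, which gives (i).

If $c=0$, then $Q \mid P$ and $D=(P/Q)^2$. Conversely, if $D=A^2$, then
$(P-AQ)(P+AQ)=c$ forces $P=AQ$ and $c=0$. In this case $nq/A=P'/P$ and
$A \mid P$, and (ii) follows. If $c \ne 0$, then $P$ does not vanish at any root
of $D$, so by (\ref{derived}) a multiple root of $D$ is a root of $q$. This
gives (iii).

Finally, $c$, $\rho$ and the non-leading coefficients of $q$ are isobaric of
positive weight. By (ii), their only common zero on the weighted cone $W_n$ is
its vertex $(x^{2d},x^{d-1})$. Hence they define a finite map
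$W_n \to \A^{d+1}$, and (iv) follows on fixing $q$.
\end{proof}

In particular $\dim S_{n,q} \le 2$. By B\'ezout's theorem, the degrees of the
irreducible components of $S_{n,q}$ add up to at most $(2n)^{2d}$. We next
determine the lines on $S_{n,q}$. The comparison of mixed derivatives used for
this is familiar from the theory of period preserving deformations (see
\cite{GS}).

\begin{lemma}
\label{lines}
Let $\ell$ be a line in $S_{n,q}$, with direction given by the monic polynomial
$B$ of degree $m<2d$.
\begin{itemize}
\item[(i)] The function $c$ is not a non-zero constant on $\ell$.
\item[(ii)] Suppose that $c\rho$ does not vanish identically on $\ell$, and that
$\ell \not\subset \Pi_q$. Then $B$ divides every member of $\ell$, and $\ell$
is determined by $q$ and $B$.
\end{itemize}
\end{lemma}
\begin{proof}
Write the members of $\ell$ as $D=D_0+tB$, so that $P,Q \in \C[t,x]$ and
$c \in \C[t]$. We may assume that $c$ is not the zero polynomial. Let
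$t_1,\ldots,t_s$ be its distinct zeros and $k_1,\ldots,k_s$ their
multiplicities. By Lemma \ref{variety} there are monic $A_i$ with
\begin{equation}
\label{squares}
  D=A_i^2+(t-t_i)B \qquad (1 \le i \le s).
\end{equation}
Put $y=\sqrt{D}$ and $w=(P+Qy)/(P-Qy)$, and denote differentiation with respect
to $t$ by a dot. Then
\[
  \frac{w'}{w}=\frac{2nq}{y}, \qquad \frac{\dot w}{w}=-\frac{T}{y}, \qquad
  \mbox{where } T=\frac{P\dot c/c-2\dot P}{Q}.
\]
For fixed general $x$, consider $T$ as a rational function of $t$. It has no
pole where $c \ne 0$, because there $P \pm Qy \ne 0$, and $y\dot y=B/2$. At $t_i$
it has a simple pole with residue $k_iA_i$. As $w$ is algebraic in $t$, we have
$\dot w/w=O(|t|^{-1})$ for $t \to \infty$, so $T \to 0$. Therefore
\[
  T=\sum_{i=1}^s \frac{k_iA_i}{t-t_i}.
\]
Equating the mixed derivatives of $\log w$ gives $nqB=T'D-\frac{1}{2}TD'$.
By (\ref{squares}), this becomes
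\begin{equation}
\label{key}
  nqB=U'B-\tfrac{1}{2}UB', \qquad \mbox{where } U=\sum_{i=1}^s k_iA_i.
\end{equation}
Hence $s \ge 1$, which proves (i). Also $UB'/B$ is a polynomial, so every root
of $B$ is a root of $U$.

Now assume the hypotheses of (ii). Some member of $\ell$ is squarefree, so by
(\ref{squares}) no multiple root of $B$ is a root of any $A_i$.
Suppose that $s \ge 2$. For $i \ne j$ we have
\begin{equation}
\label{factor}
  (A_i+A_j)(A_i-A_j)=(t_i-t_j)B.
\end{equation}
A common root of $A_i$ and $B$ would be a root of $A_j$, hence a multiple root
of $B$. So $B,A_1,\ldots,A_s$ are pairwise coprime. Each $A_i$ divides the
polynomial $D'B-DB'$, which is independent of $t$ and has degree $2d+m-1<4d$.
Thus $s \le 3$.

By (\ref{factor}), the quotient $A_i/A_j$ equals $-1$ at $d$ roots of $B$ and
$+1$ at the other $m-d$, roots being counted with multiplicity. Summing $U/A_j$
over the roots of $B$, we obtain
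\[
  0=mk_j+(m-2d)\sum_{i \ne j}k_i=2dk_j-(2d-m)\sum_{i=1}^s k_i.
\]
So all $k_j$ are equal, and $(2d-m)s=2d$. The vanishing of $U$ at a root of $B$
now says that a sum of $s$ signs is zero. Hence $s=2$ and $m=d$. Then $A_1-A_2$
is constant and $B=(A_1+A_2)/2$, and (\ref{key}) gives $dq=B'$. Thus $B$ and
$A_1$ differ from $A_q$ by constants, and $\ell \subset \Pi_q$, contrary to
assumption.

Therefore $s=1$. Every root of $B$ is now a root of $A_1$, hence simple, so
$A_1=BC$ with $C$ monic. By (\ref{squares}) we have $B \mid D$, and
(\ref{key}) gives
\[
  (2d-m)q=B'C+2BC'.
\]
If $m=0$, then again $\ell \subset \Pi_q$. So $m \ge 1$, and then the linear map
$C \mapsto B'C+2BC'$ is injective, as one sees from the leading coefficient.
Thus $q$ and $B$ determine $C$, and with it $\ell$.
\end{proof}

\begin{lemma}
\label{span}
Let $S \ne \Pi_q$ be an irreducible component of $S_{n,q}$ of dimension two.
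Then $S$ is not contained in an affine subspace of dimension three.
\end{lemma}
\begin{proof}
Suppose that $S$ lies in such a subspace $\Lambda$. By Lemma \ref{variety} the
map $(c,\rho):S \to \A^2$ is surjective, so $S$ contains an unbounded sequence
of squares $A_\nu^2$. Let $\lambda_\nu$ be the largest modulus of a root of the
monic polynomial $A_\nu$. After passing to a subsequence, we have
$\lambda_\nu \to \infty$, and $\lambda_\nu^{-d}A_\nu(\lambda_\nu x)$ tends to a
monic polynomial $\hat A \ne x^d$. By Lemma \ref{variety} we have
$(\hat A^2,x^{d-1}) \in W_n$. Hence $\hat A(0) \ne 0$, and $x^{d-1}/\hat A$ has
rational residues.

If $x^{2d-j}$ occurs in $\hat A^2$, then its coefficient in $A_\nu^2$ is
asymptotic to a non-zero multiple of $\lambda_\nu^j$. These coefficients are
therefore linearly independent as affine functions on $\Lambda$, so $\hat A^2$
has at most four terms. Consequently one of $\hat A/\hat A(0)$ and
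$x^d\hat A(1/x)$, say $G$, satisfies $G^2 \equiv 1+z \pmod{x^{d+1}}$ for some
$z=\alpha x^i$. Since $G(0)=1$ and $\deg G=d$, we get $\alpha \ne 0$, $d=ir$
for an integer $r$, and
\[
  G=\sum_{k=0}^r \binom{1/2}{k}z^k.
\]
Each of $1,z,z^{r+1},z^{2r-1},z^{2r}$ occurs in $G^2$, so $r \le 2$. If $r=2$,
then $G$ vanishes for $z=2 \pm 2\sqrt{3}$, and so
$\hat A=(x^i-\theta_1)(x^i-\theta_2)$ with $\theta_2/\theta_1$ irrational. Then
$x^{d-1}/\hat A$ has the irrational residue $\theta_1/(i(\theta_1-\theta_2))$,
which is impossible. Hence $r=1$ and $\hat A=x^d+\hat A(0)$.

It follows that for large $\nu$ the roots of $A_\nu$ are simple, and that the
residues of $q/A_\nu$ tend to $1/d$. As they lie in $\frac{1}{n}\Z$, they are
eventually equal to $1/d$, which means that $A_\nu'=dq$. So $S$ contains
infinitely many points of the parabola $\{(A_q+b)^2 : b \in \C\}$, and hence all
of it. In particular $\Pi_q \subset \Lambda$.

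Let $\beta \in \C$ with $q(\beta) \ne 0$, and put $A=A_q-A_q(\beta)$. For $D$
near $A^2$ define the holomorphic function
\[
  I(D)=\frac{1}{2\pi\sqrt{-1}}\oint \frac{q\,dx}{\sqrt{D}},
\]
where we integrate over a small fixed circle around $\beta$ and take the branch
of $\sqrt{D}$ close to $A$. By (\ref{abel}), the function $nI$ is integer-valued
on $S$, and $d \cdot I$ is integer-valued on $\Pi_q$. So near $A^2$ the function
$I$ is constant on two distinct surfaces of $\Lambda$ passing through $A^2$.
Its differential on $\Lambda$ must therefore vanish at $A^2$. For every
direction $R$ of $\Lambda$ this says that $RA'/A^3$ has residue zero at $\beta$.
In other words, the second derivative of $R$ with respect to the local
coordinate $A_q$ vanishes at $\beta$. As $\beta$ was arbitrary, $R$ is a linear
combination of $1$ and $A_q$. This contradicts $\dim \Lambda=3$.
\end{proof}

\begin{lemma}
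\label{points}
Let $V \subset \A^{2d}$ be an irreducible complex variety of degree $e$, and let
$N(V;H)$ be the number of its integer points with coordinates at most $H$ in
modulus.
\begin{itemize}
\item[(i)] For all $H \ge 1$ we have $N(V;H) \ll eH^{\dim V}$.
\item[(ii)] If $V$ is a curve, then $N(V;H) \ll e^4H^{1/e+\epsilon}$.
\item[(iii)] If $V$ is a surface which is not a union of parallel lines, and
$e \ge 4$, then $N(V;H) \ll e^{11}H^{1+\epsilon}$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is the trivial bound. If $V$ is not defined over $\Q$, then its
rational points lie in the intersection of $V$ with a conjugate, and (ii) and
(iii) follow from (i). So let $V$ be defined over $\Q$. Theorem 3 of \cite{CCDN}
states that $N(V;H) \ll e^3H^{1/e}(\log H+e)$ for curves, giving (ii). The main
theorem of \cite{V} gives $N(V;H) \ll_{e} H^{1+\epsilon}$ under the hypotheses
of (iii). This settles (iii) for $e \le 1/\epsilon$.

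Let $e>1/\epsilon$. The Chow form of a hyperplane section of the projective
closure of $V$ has total degree $2e$, and its coefficients are forms of degree
$e$ in those of the hyperplane. For a general hyperplane it is irreducible, by
Bertini's theorem. By Theorem 7 of \cite{Kal}, the polynomials of degree at most
$\delta$ which are reducible or of smaller degree are the common zeros of
polynomials of degree $O(\delta^6)$ in their coefficients. So the hyperplanes
whose section is not an irreducible curve of degree $e$ lie on a hypersurface
of degree $O(e^7)$.

Hence there is a linear form $L$, non-constant on $V$ and with integer
coefficients $O(e^7)$, such that for all but $O(e^7)$ integers $k$ the set
$V \cap \{L=k\}$ is empty or an irreducible curve of degree $e$. Only $O(e^7H)$
values of $k$ occur. Applying (ii) to the good sections and (i) to the others,
we get $N(V;H) \ll e^{11}H^{1+2\epsilon}$, which suffices.
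\end{proof}

\begin{lemma}
\label{fibre}
Let $n$ and $q$ be given, and let $a$ be an integer with $1 \le |a| \le H$. Then
\[
  \#\{D \in S_{n,q} \setminus \Pi_q : aD \in \Z[x],\ \|aD\| \le H\}
  \ll n^{O(1)}H^{1+\epsilon}.
\]
\end{lemma}
\begin{proof}
We treat the irreducible components of $S_{n,q}$ separately, applying Lemma
\ref{points} to their dilates by $a$. Their number and their degrees are
$n^{O(1)}$. For components of dimension at most one, or not defined over $\Q$,
the trivial bound is enough. So let $S \ne \Pi_q$ be a component of dimension
two and degree $e$, defined over $\Q$. By Lemma \ref{variety}, the subset $Z$ of
$S$ on which $c\rho=0$ is a curve, of degree $O(ne)$. By Lemma \ref{lines}, the
lines of $S$ not contained in $Z \cup \Pi_q$ have distinct directions. Thus $S$
is not a union of parallel lines, and for $e \ge 4$ we can appeal to Lemma
\ref{points} (iii).

Suppose that $e \le 3$. By Lemma \ref{span} and the classification of surfaces
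of minimal degree (see \cite{EH}), the closure of $S$ is a smooth cubic scroll
or a cone over a twisted cubic. In both cases, away from one line, exactly one
line of $S$ passes through each point. The exceptional line and $Z$ contribute
$O(nH)$. For any other $D$ to be counted, the line of $S$ through $D$ is defined
over $\Q$, and Lemma \ref{lines} (ii) applies to it. Let $B \in \Q[x]$ be its
monic direction, and choose $\delta>0$ so that $\delta B$ is a primitive integer
polynomial. Since $B \mid D$, Gauss's lemma gives $\delta \mid a$ and
$\|\delta B\| \ll H$. The line is determined by $B$, and it contributes
$O(H/\|\delta B\|)$.

The direction vectors of lines of $S$ lie on the affine cone over the curve at
infinity of $S$. This cone has dimension two and degree at most three. For
given $\delta$ and $m=\deg B$, the vector $\delta B$ also lies on the hyperplane
where the coefficient of $x^m$ equals $\delta$. That hyperplane misses the
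origin, so it meets the cone in a set of dimension at most one. Hence there are
$O(r)$ choices of $B$ with $\|\delta B\| \le r$, for any $r \ge 1$. Summing over
dyadic $r \ll H$, over $m$ and over the divisors $\delta$ of $a$, we obtain
$O(H^{1+\epsilon})$.
\end{proof}

\section{Proof of Theorem \ref{asymptotic}}
We first dispose of the polynomials $D$ counted by $E_d(H)$. By Lemmas
\ref{degree} and \ref{small}, each of them lies in $S_{n,q} \setminus \Pi_q$ for
some $n$ and $q$ with
\begin{equation}
\label{range}
  n \ll (\log H)^{d-1}, \qquad nq \in \Z[x], \qquad \|q\| \ll H^{1/2}.
\end{equation}
As $q$ is monic of degree $d-1$, there are $O(H^{(d-1)/2+\epsilon})$ such pairs
$(n,q)$. So Lemma \ref{fibre} yields
\begin{equation}
\label{upper}
  E_d(H) \ll H^{(d+1)/2+\epsilon}.
\end{equation}

It remains to count the monic near-squares $D=A^2+\gamma$ in $\Z[x]$. We may take
$A$ monic, and comparing coefficients shows that $A \in \Q[x]$. Put
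$f=A+A(0)-x^d$. Then
\[
  D-D(0)=(x^d+f)(x^d+f-f(0)),
\]
so $f \in \Z[x]$ by Gauss's lemma. In this way the monic near-squares correspond
bijectively to the pairs $(f,D(0))$, where $f \in \Z[x]$ has degree at most
$d-1$ and $D(0) \in \Z$. For each $f$, at most one value of $D(0)$ gives
$\gamma=0$. Therefore
\begin{equation}
\label{split}
  N_d(H)=(2H+O(1))L_d(H)+E_d(H),
\end{equation}
where $L_d(H)$ is the number of these $f$ with
\[
  \Psi(f):=\|(x^d+f)(x^d+f-f(0))\| \le H.
\]

Let $d=2$ and $f=\alpha x+b$. The condition is that $|2\alpha|$, $|\alpha^2+b|$
and $|\alpha b|$ are at most $H$, and it forces $|b| \le H$ and
$\alpha^2 \le 2H$. For $2 \le |\alpha| \le \sqrt{H/2}$ it is equivalent to
$|b| \le H/|\alpha|$, and the other $\alpha$ contribute $O(H)$. So
$L_2(H)=2H\log H+O(H)$, and (\ref{upper}) and (\ref{split}) give the formula for
$N_2(H)$.

Now let $d \ge 3$. For real $f$ put $\Phi(f)=\|f \cdot (f-f(0))\|$. This function
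is homogeneous of degree two, and $\Phi(f) \asymp \|f\|\,\|f-f(0)\|$. Hence the
points of the shell $r<\|f\| \le 2r$ with $\Phi(f) \ll H$ lie in a cone
$\|f-f(0)\| \ll Hr^{-2}\|f\|$, which meets the shell in a set of volume
\begin{equation}
\label{shell}
  O(r(H/r)^{d-1}).
\end{equation}
In particular $v_d$ is finite, and the set $\{\Phi \le H\}$ has volume
$v_dH^{d/2}$.

Attach a unit cube to each $f$ counted by $L_d(H)$. These $f$ satisfy
$\|f\| \ll H$, and for any $f$ and $\tilde f$ with $\|\tilde f-f\| \le 1$ we have
$\Psi(f)=\Phi(\tilde f)+O(\|\tilde f\|+1)$. So, for a suitable constant $K$, the
symmetric difference of $\{\Phi \le H\}$ and the union of the cubes is covered
by the two sets
\[
  \{\|f\|>KH,\ \Phi(f) \le H\}, \qquad
  \{\|f\| \le KH,\ |\Phi(f)-H| \le K(\|f\|+1)\}.
\]
By (\ref{shell}), the first has volume $O(H)$. The second only meets shells with
$H^{1/2} \ll r \ll H$. There $\Phi=H(1+O(r/H))$, so by homogeneity the set
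occupies a proportion $O(r/H)$ of each ray in the shell. By (\ref{shell}), its
volume in the shell is $O(H^{d-2}r^{3-d})$. Summing over dyadic $r$, we find that
\[
  L_d(H)=v_dH^{d/2}+O(H^{(d-1)/2}\log H).
\]
The theorem now follows from (\ref{upper}) and (\ref{split}).

\section{Proof of Theorem \ref{exceptions}}
For the lower bounds, take
\[
  D=(xC)^2+tx,
\]
where $C \in \Z[x]$ has degree $d-1$ and $t$ is a non-zero integer. Then
$X=2xC^2/t+1$, $Y=2C/t$ solves (\ref{pell}). A non-zero difference of two squares
of polynomials of degree $d$ has degree at least $d \ge 2$. Hence $D$ is not a
near-square, and $D$ determines $t$ and $\pm C$. We have $\|D\| \le H$ whenever
$\|C\| \le \sqrt{H/d}$ and $|t| \le H$. This gives $E_d^*(H) \gg H^{d/2+1}$, and
restricting to monic $C$ gives $E_d(H) \gg H^{(d+1)/2}$.

The upper bound for $E_d(H)$ is (\ref{upper}). Write a polynomial counted by
$E_d^*(H)$ as $aD$ with $D$ monic, and write $a=a_0a_1^2$ with $a_0$ squarefree
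and $a_1>0$. Let $n \ll (\log H)^{d-1}$ and $q$ be given by Lemmas \ref{degree}
and \ref{small}. For every prime $p$ we have
\[
  |a_1nq|_p^2 \le |a_1^2D|_p \le |a_0|_p^{-1} \le p,
\]
so $a_1nq \in \Z[x]$. Likewise $M(a_1nq)^2 \ll n^2H/|a_0|$. Given $n$, the
polynomial $a_1nq$ determines $a_1$ and $q$. So the number of pairs $(a,q)$ is
\[
  \ll \sum_{1 \le |a_0| \le H} n^d(H/|a_0|)^{d/2} \ll n^dH^{d/2}\log H.
\]
Applying Lemma \ref{fibre} to each triple $(n,a,q)$, we conclude that
$E_d^*(H) \ll H^{d/2+1+\epsilon}$.

\section{Proof of Theorem \ref{integral}}
The lower bound comes from $D=A^2-1$ with $A \in \Z[x]$ monic of degree $d$.
For the upper bound, let $D$ be counted by $N_d^{\Z}(H)$, with solution
$X,Y \in \Z[x]$. Choose $P,Q,c,n,q$ as in Lemmas \ref{degree} and \ref{small},
so that (\ref{range}) holds. We claim that there are only $O(H^\epsilon)$
possibilities for $c$.

The expansion $\sqrt{D}=x^d+\ldots$ at infinity has coefficients in $\Z[1/2]$.
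The same is then true of $\eta=X+Y\sqrt{D}$ and of $\eta^{-1}=X-Y\sqrt{D}$, so
the leading coefficient of $\eta$ is a unit of $\Z[1/2]$. Changing the sign of
$Y$ if necessary, we may assume that $\eta$ has degree $k>0$. The series
$u=P+Q\sqrt{D}$ begins with $2x^n$. Thus $\kappa=u^k\eta^{-n}$ is a unit of
$\Q[x,\sqrt{D}]$ of degree zero, and so is its conjugate. Their difference is a
polynomial multiple of $\sqrt{D}$, hence zero. Therefore $\kappa$ is a constant,
and it is a unit of $\Z[1/2]$. Taking norms gives $c^k=\kappa^2$, so
$c=\pm 2^h$ for some $h \in \Z$.

To bound $h$ we use (\ref{powersums}). As $nq \in \Z[x]$, for $j \le n$ the
$j$-th power sum of the roots of $P$ lies in $4^{-j}\Z$. By Cauchy's estimate it
is at most $2n(KH)^j$ in modulus, for a constant $K$. By Newton's identities,
$n!\,4^nP$ is an integer polynomial of height $(nH)^{O(n)}$. Now
$c=P(\alpha)^2$ for any root $\alpha$ of $D$, and $\alpha$ is an algebraic integer
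with $|\alpha| \le 2H$. So $(n!\,4^n)^2c$ is a non-zero integer of size
$(nH)^{O(n)}$. Hence $|h| \ll n\log(nH)$, and the claim follows.

Now fix $n$, $q$ and $c$. By Lemma \ref{variety}, the remaining $D$ lie on an
algebraic set of dimension at most one, defined by equations of degree at most
$2n$. By Lemma \ref{lines} (i) this set contains no line. Its components are
therefore points or curves of degree at least two, and Lemma \ref{points}
leaves $O(n^{O(1)}H^{1/2+\epsilon})$ choices for $D$. Summing over $c$ and over
the pairs $(n,q)$ satisfying (\ref{range}), we obtain
$N_d^{\Z}(H) \ll H^{d/2+\epsilon}$.

\begin{thebibliography}{99}
\bibitem{A} \textsc{Abel, N.H.}
{Ueber die Integration der Differential-Formel $\rho\,dx/\sqrt{R}$, wenn $R$ und
$\rho$ ganze Functionen sind, \textit{J. Reine Angew. Math.} \textbf{1} (1826),
185--221.}
\bibitem{BCZ} \textsc{Barroero, F., Capuano, L. \& Zannier, U.}
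{Betti maps, Pell equations in polynomials and almost-Belyi maps,
\textit{Forum Math. Sigma} \textbf{10} (2022).}
\bibitem{BeP} \textsc{Ben-Porath, O.}
{Enumerative Galois theory via uniform Bombieri--Lang, preprint,
arXiv:2612.46628.}
\bibitem{BP} \textsc{Bombieri, E. \& Pila, J.}
{The number of integral points on arcs and ovals,
\textit{Duke Math. J.} \textbf{59} (1989), 337--357.}
\bibitem{CCDN} \textsc{Castryck, W., Cluckers, R., Dittmann, P. \& Nguyen, K.H.}
{The dimension growth conjecture, polynomial in the degree and without
logarithmic factors, \textit{Algebra Number Theory} \textbf{14} (2020),
2261--2294.}
\bibitem{D} \textsc{Dietmann, R.}
{On the distribution of Galois groups, \textit{Mathematika} \textbf{58} (2012),
35--44.}
\bibitem{EH} \textsc{Eisenbud, D. \& Harris, J.}
{On varieties of minimal degree (a centennial account),
\textit{Proc. Sympos. Pure Math.} \textbf{46}, Part 1 (1987), 3--13.}
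\bibitem{GS} \textsc{Grinevich, P.G. \& Schmidt, M.U.}
{Period preserving nonisospectral flows and the moduli space of periodic
solutions of soliton equations, \textit{Physica D} \textbf{87} (1995), 73--98.}
\bibitem{HS} \textsc{Harron, R. \& Snowden, A.}
{Counting elliptic curves with prescribed torsion,
\textit{J. Reine Angew. Math.} \textbf{729} (2017), 151--170.}
\bibitem{Kal} \textsc{Kaltofen, E.}
{Effective Noether irreducibility forms and applications,
\textit{J. Comput. System Sci.} \textbf{50} (1995), 274--295.}
\bibitem{Kat} \textsc{Katz, N.M.}
{Galois properties of torsion points on abelian varieties,
\textit{Invent. Math.} \textbf{62} (1981), 481--502.}
\bibitem{Mah} \textsc{Mahler, K.}
{On the zeros of the derivative of a polynomial,
\textit{Proc. Roy. Soc. London Ser. A} \textbf{264} (1961), 145--154.}
\bibitem{Mas} \textsc{Masser, D.W.}
{Specializations of finitely generated subgroups of abelian varieties,
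\textit{Trans. Amer. Math. Soc.} \textbf{311} (1989), 413--424.}
\bibitem{MZ} \textsc{Masser, D.W. \& Zannier, U.}
{Torsion points on families of simple abelian surfaces and Pell's equation over
polynomial rings, \textit{J. Eur. Math. Soc.} \textbf{17} (2015), 2379--2416.}
\bibitem{N} \textsc{Nathanson, M.B.}
{Polynomial Pell's equations, \textit{Proc. Amer. Math. Soc.} \textbf{56}
(1976), 89--92.}
\bibitem{S} \textsc{Serre, J.-P.}
{Lectures on the Mordell--Weil theorem, third edition, Vieweg, Braunschweig
(1997).}
\bibitem{V} \textsc{Vermeulen, F.}
{Dimension growth for affine varieties, \textit{Int. Math. Res. Not.} (2024).}
\bibitem{WY} \textsc{Webb, W.A. \& Yokota, H.}
{Polynomial Pell's equation, \textit{Proc. Amer. Math. Soc.} \textbf{131}
(2003), 993--1006.}
\end{thebibliography}
\end{document}
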